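\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\om}{\omega}
\newcommand{\pat}{\partial}
\newcommand{\bpat}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{result}{Main Result}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Witten equation on Palais--Smale LG models]{Witten equation on Palais--Smale Landau--Ginzburg models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

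\begin{abstract}
We prove an interior estimate for the Witten equation whose constants do not depend on the potential function. We use it to extend the $C^0$ estimate of Fan, Jiang and Yang for discs with boundary on Lefschetz thimbles. Exactness and the Hessian bound are removed. The linear lower bound on the gradient is replaced by the Palais--Smale condition, with a sharp threshold, and exponential growth is replaced by Gaussian growth. No growth condition is needed for the equation on the plane, nor for discs after an explicit deformation of the K\"ahler form which preserves the thimbles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Landau--Ginzburg (LG) model consists of a noncompact K\"ahler manifold $(M,J,g)$ and a holomorphic function $W$ on $M$. Its open string A-model should be obtained by counting solutions of the Witten equation
\begin{equation}\label{witten}
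u_s+Ju_t=X(u),\qquad X=\nabla\re W,
\end{equation}
see \cite{GMW,KKS}. The field $X$ is usually unbounded, and the first difficulty in any such construction is to keep the solutions in a compact set.

Fan, Jiang and Yang \cite{FJY} treated this problem for pointed discs with boundary on Lefschetz thimbles. They assume that $M$ is exact and has bounded geometry, and that $W$ is \emph{tame}. With $\rho$ the distance to a base point, this means
\begin{equation}\label{tame}
\text{(i) } |W|+|\nabla^2W|\le C(\rho|X|+1),\quad
\text{(ii) } \rho\le C(|X|+1),\quad
\text{(iii) } |X|\le Ce^{C\rho}.
\end{equation}
Their Main Result 1 gives uniform $C^0$ and $C^1$ bounds for the solutions, and their Fukaya category rests on these bounds.

In this paper we show that the interior theory needs no hypothesis on $W$.

\begin{result}[Theorem \ref{interior}]
Let $M$ have bounded geometry and let $W$ be any holomorphic function. A solution of \eqref{witten} on a disc $D_r$ satisfies
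$$
\diam u(D_{r/2})\le C(1+\E),\qquad \E=\int_{D_r}\big(|du|^2+|X(u)|^2\big),
$$
and it satisfies a H\"older estimate if $\E$ is small. The constants depend only on the bounds for the geometry of $M$.
\end{result}

The reason is short. For $w=W\circ u$, the equation gives $w_s+iw_t=|X|^2$. Hence
\begin{equation}\label{key}
\int_{D_r}|X|^2=\im\int_{\pat D_r}w\,dz=-\im\int_{\pat D_r}z\,dw\le r\int_{\pat D_r}|X|\,|du|.
\end{equation}
The right side involves only the energy density on the circle. So the potential term obeys an inequality of isoperimetric type, as the symplectic area does, and the size of $W$ plays no role.

For the global theory we put
$$
\kappa=\liminf_{x\to\infty}|X(x)|^2\in[0,\infty],
$$
and we call the model \emph{Palais--Smale} if $\kappa>0$. For polynomials this is Broughton's tameness \cite{Br}. The topology of models with this lower bound is studied in \cite{FW}. Recall that each input of a pointed disc carries a positive integer $k_j$, its speed.

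\begin{result}[Theorem \ref{main} and Proposition \ref{sharp}]
Let $M$ have bounded geometry, and let $W$ be a regular Morse function with $\kappa>0$ and $|X|\le e^{A(1+\rho^2)}$ for some $A$. Consider solutions on pointed discs with boundary on thimbles $L_0,\dots,L_d$, and suppose that
\begin{equation}\label{thr-intro}
k_j\,\kappa>\im W(L_{j-1})-\im W(L_j),\qquad j=1,\dots,d.
\end{equation}
Then all solutions of energy at most $E$ lie in one compact set. If $\om$ vanishes on $\pi_2(M)$, their derivatives are uniformly bounded. The inequality \eqref{thr-intro} cannot be weakened.
\end{result}

Theorem \ref{main} also allows the perturbations used in \cite{FJY}. A tame model has $\kappa=\infty$, so \eqref{thr-intro} is automatic for it and we recover \cite[Main Result 1]{FJY}. The remaining growth condition can be avoided in two ways.

\begin{result}[Theorems \ref{plane} and \ref{deform}]
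Let $M$ have bounded geometry and let $\kappa>0$, with no restriction on the growth of $W$.
\begin{enumerate}
\item The $C^0$ estimate holds for the equation on the plane, in which the thimbles are replaced by asymptotic conditions at critical points.
\item The K\"ahler forms $\om+\frac{i\epsilon}{2}\pat\bpat|W|^2$ have the same thimbles as $\om$. If $W$ is regular Morse and \eqref{thr-intro} holds, then the estimates of Main Result 2 hold for these forms for all small $\epsilon>0$.
\end{enumerate}
\end{result}

We do not know whether one may take $\epsilon=0$ in (2) when $W$ grows faster than every Gaussian; see Remark \ref{open}.

Several a priori estimates for \eqref{witten} are already available. Fan, Jarvis and Ruan \cite{FJR} treat quasi-homogeneous polynomials. Haydys \cite{Ha} introduced the model on the plane for proper potentials which are standard at infinity. Wang \cite{Wa} constructed Fukaya--Seidel categories in that model, for exact manifolds and under a tameness condition modelled on \eqref{tame}. For general Hamiltonians, Groman \cite{Gr} confines Floer solutions by applying the monotonicity inequality to their graphs, which requires control of the Hamiltonian.

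Our contributions are the following. First, the interior estimate is uniform in $W$, and this reduces the hypotheses on $W$ for the plane to the Palais--Smale condition. Second, the $C^0$ estimate does not use exactness, whose removal is left for future work in \cite{FJY}. Third, for thimble boundary conditions we drop (i), replace (ii) by a sharp condition and weaken (iii). In particular, all regular Morse polynomials which are tame in Broughton's sense are covered at large speeds.

Several ingredients are borrowed. The integration along vertical segments in Lemma \ref{band} comes from \cite[Section 7]{FJY}. So does the idea of bounding $W\circ u$ on the boundary by exponential integrability. The identity in \eqref{key} is the Pohozaev identity of the equation. The passage from an isoperimetric inequality to energy decay goes back to Morrey \cite{Mo} and is standard for holomorphic curves \cite[Chapter 4]{MS}. Adding an area form pulled back from the base is a familiar device for Lefschetz fibrations, see \cite[Section 2.1]{Ha}.

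The paper is arranged as follows. Section \ref{sec-system} defines our class of LG systems. Section \ref{sec-energy} sets up the equation and controls its energy. Section \ref{sec-interior} proves the interior estimate, and Section \ref{sec-compact} proves the estimates for discs. Section \ref{sec-growth} treats potentials of arbitrary growth, and Section \ref{sec-fukaya} records the consequences for the Fukaya category.

\section{Palais--Smale Landau--Ginzburg system}\label{sec-system}

Throughout, $(M,J,g)$ is a connected, complete, noncompact K\"ahler manifold of complex dimension $n$, and $\om=g(J\cdot,\cdot)$. Complex numbers act on $TM$ through $J$. We fix $q_0\in M$ and put $\rho=d(\cdot,q_0)$. The Cauchy--Riemann equations for $W$ say that $\nabla\im W=JX$. Therefore
\begin{equation}\label{dW}
dW(v)=g(X,v)+i\,g(JX,v),\qquad |dW(v)|\le|X||v|,\qquad dW(X)=|X|^2.
\end{equation}

Bounded geometry will be used only through the following property. We write $\ell(\gamma)$ for the length of a loop $\gamma$.

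\begin{df}\label{iso}
$(M,g)$ is \emph{isoperimetric} with constants $r_0,c_0>0$ if one can assign a number $\A(\gamma)$ to every smooth loop $\gamma$ of diameter less than $r_0$ in such a way that
\begin{enumerate}
\item[(I1)] $|\A(\gamma)|\le c_0\,\ell(\gamma)^2$;
\item[(I2)] $\int v^*\om=\A(v(1,\cdot))-\A(v(0,\cdot))$ for every smooth $v:[0,1]\times S^1\to M$ whose image has diameter less than $r_0$.
\end{enumerate}
In this case we call $(M,g,W)$ an \emph{LG system}.
\end{df}

\begin{lm}
If $M$ has bounded sectional curvature and positive injectivity radius, then it is isoperimetric, with constants depending only on these bounds.
\end{lm}

\begin{proof}
Choose $r_0$ so that the exponential map at every point is a $2$-bi-Lipschitz diffeomorphism on the ball of radius $2r_0$. Let $\A(\gamma)$ be the integral of $\om$ over the geodesic cone on $\gamma$ with vertex $\gamma(0)$. This cone has area at most $C\ell(\gamma)^2$, which gives (I1). In (I2), the image of $v$ and both cones lie in a ball of radius $2r_0$. There $\om$ is exact, and Stokes' theorem applies.
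\end{proof}

\begin{df}
An LG system is \emph{Palais--Smale} if $\kappa=\sup_K\inf_{M\setminus K}|X|^2$ is positive, where $K$ runs over compact sets. It has \emph{Gaussian growth} if $|X|\le e^{A(1+\rho^2)}$ for some $A$. As in \cite{FJY}, it is \emph{regular} if $W$ is Morse and $\im W$ takes different values at different critical points.
\end{df}

The following Palais--Smale systems are not covered by \cite{FJY}. The first two carry the Euclidean metric.

\begin{ex}
Let $W=e^{i\theta}(x(y^2-1)+y)$ on $\C^2$. Then $|X|^2=|y^2-1|^2+|2xy+1|^2$. If $(x,y)\to\infty$ with $|X|$ bounded, then $y\to0$. The curve $2xy+1=0$ now shows that $\kappa=1$. The critical values are $\pm e^{i\theta}$, so the system is regular if $\sin\theta\ne0$.
\end{ex}

\begin{ex}
Let $W=xy+f(y)+P(z)$ on $\C^3$, where $f$ is any entire function and $P$ is a regular Morse polynomial of degree at least two. The map $(y,\,x+f'(y),\,P'(z))$ is proper, so $\kappa=\infty$, and the system is regular. For $f=y^3$, condition (ii) of \eqref{tame} fails along $x=-3y^2$. For $f=e^{y^2}$ the growth is Gaussian, but (iii) fails. For $f=e^{e^y}$ the growth is not Gaussian.
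\end{ex}

\begin{ex}
Let $W=z_1+\dots+z_n+(z_1\cdots z_n)^{-1}$ on $(\C^*)^n$, with the flat metric given by a constant Hermitian matrix in the coordinates $\log z_j$. Then $\kappa=\infty$ and the growth is exponential. If the matrix is not real, then $\om$ restricts to a nonzero class on the compact torus, so it is not exact.
\end{ex}

The \emph{Lefschetz thimble} $L_p$ of a critical point $p$ is its stable manifold for the flow of $X$.

\begin{lm}\label{thimble}
In a regular Palais--Smale system, $L_p$ is a properly embedded Lagrangian submanifold diffeomorphic to $\R^n$. On $L_p$ the function $W-W(p)$ is real and nonpositive, and
$$
\rho\le C(1+|W-W(p)|).
$$
\end{lm}

\begin{proof}
Along a trajectory of $X$, the derivative of $W$ is $|X|^2$. This gives the sign. Choose a compact set $K$ and $\kappa_0>0$ with $|X|^2\ge\kappa_0$ off $K$. For $q\in L_p$, the part of the trajectory of $q$ before it first meets $K$ has length at most $\kappa_0^{-1/2}|W(q)-W(p)|$. This gives the inequality.

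The stable manifold is an injectively immersed Lagrangian copy of $\R^n$, see \cite[Section 3]{FJY}. For small $\eta>0$, its subset $\{W-W(p)\ge-\eta\}$ is a compact ball. By regularity there is no critical point at which $W-W(p)\in(-\infty,-\eta]$. Hence $X/|X|^2$ is bounded on the set of such points, and its backward flow there exists for all time. It follows that $W|_{L_p}$ is proper, so the immersion is a proper embedding.
\end{proof}

\section{Witten equation and energy control}\label{sec-energy}

\subsection{Pointed discs as slit strips}

Fix $d\ge1$ and positive integers $k_1,\dots,k_d$. Put $h_j=k_1+\dots+k_j$ and $h=h_d$. The Witten equation of \cite{FJY} is defined on a disc with $d+1$ boundary punctures. It uses the holomorphic $1$-form $\sigma$ which is real along the boundary and gives width $k_j$ to the $j$-th input end. On the upper half plane, with punctures $\zeta_1<\dots<\zeta_d$ and $\infty$, this form is
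$$
\sigma=-\frac1\pi\sum_{j=1}^d\frac{k_j\,d\zeta}{\zeta-\zeta_j}.
$$
It has one simple zero between any two consecutive finite punctures, and no other zeros. By the Schwarz--Christoffel formula, a primitive $z=s+it$ of $\sigma$ identifies the pointed disc with
$$
S=\R\times[0,h]\quad\text{cut along } [a_j,\infty)\times\{h_j\},\quad j=1,\dots,d-1.
$$
The numbers $a_j\in\R$ are the moduli. The boundary components are the bottom line $C_0$, the slits $C_1,\dots,C_{d-1}$ with both their banks, and the top line $C_d$. Near the tip $z_j=a_j+ih_j$, the smooth coordinate is $\sqrt{z-z_j}$. We measure derivatives in this coordinate when $|z-z_j|\le\frac12$, and in $z$ elsewhere, whenever a pointwise bound on them is asserted.

Let $L_0,\dots,L_d$ be thimbles, and let $c_j$ be the value of $\im W$ on $L_j$. A \emph{solution} is a smooth map $u:S\to M$ with
\begin{equation}\label{eq}
u_s+Ju_t=X(u)+Y(z,u),\qquad u(C_j)\subset L_j.
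\end{equation}
We assume that, for a compact set $K_0$ and constants $b\ge0$ and $\delta\in[0,\frac12]$,
\begin{equation}\label{pert}
|Y(z,x)|\le b\quad(x\in K_0),\qquad |Y(z,x)|\le\delta|X(x)|\quad(x\notin K_0).
\end{equation}
The admissible perturbations of \cite[Section 6.2]{FJY} satisfy \eqref{pert}. Bounded perturbations with compact support in $M$ satisfy it with $\delta=0$. A \emph{chord} of speed $k$ is a solution with $d=1$ and $k_1=k$ which does not depend on $s$.

The \emph{energy} of a solution is $E(u)=\int_S|u_s|^2$. Suppose that $Y=\nabla K_z$, where $K$ is independent of $s$ on the ends, and put $H=\re W+K$. Then $|u_s|^2=\om(u_s,u_t)+dH_z(u_s)$. If $u$ converges to chords $l_1,\dots,l_d$ at the inputs and $l_0$ at the output, we obtain the usual identity
\begin{equation}\label{energyid}
E(u)=\int_Su^*\om+\sum_{j=1}^d\int_{l_j}H\,dt-\int_{l_0}H\,dt-\int_S(\pat_sK)(z,u).
\end{equation}
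Assume that $\int_S\sup_M|\pat_sK|$ is bounded uniformly in the moduli, as it is for the consistent perturbations of \cite{FJY}. Then $E(u)$ is bounded in terms of the chords and the relative homotopy class of $u$. If $\om$ is exact, the chords alone suffice, because thimbles are simply connected.

\subsection{Energy control}

Here and in Section \ref{sec-compact}, $u$ is a solution with $E(u)\le E$, and $w=W\circ u$. Constants may depend on the LG system, the $k_j$, the data in \eqref{pert} and $E$. They do not depend on $u$ or on the moduli. We put
$$
e=|du|^2+|X(u)|^2+b^2.
$$

For $s\notin\{a_1,\dots,a_{d-1}\}$, the slits cut the vertical line over $s$ into segments. Such a segment $I$ runs from some $C_i$ up to some $C_j$ and has length $|I|=k_{i+1}+\dots+k_j$. Put $\Delta_I=c_i-c_j$. By \eqref{dW} and \eqref{eq},
$$
g(X,u_s)-\pat_t\im w=\re(w_s+iw_t)=|X|^2+g(X,Y).
$$
Integration over $I$ gives
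\begin{equation}\label{vertical}
\int_I\big(|X|^2+g(X,Y)\big)dt=\Delta_I+\int_Ig(X,u_s)\,dt.
\end{equation}

\begin{lm}\label{band}
For all such $s$ we have $\int_0^he\,dt\le C\big(1+\int_0^h|u_s|^2dt\big)$. Consequently there is a constant $E_1$ such that
$$
\int_{|s-s_0|\le2h}e\le E_1\qquad\text{for all }s_0\in\R.
$$
\end{lm}

\begin{proof}
We have $|X|^2+g(X,Y)\ge\frac14|X|^2-b^2$ and $g(X,u_s)\le\frac18|X|^2+2|u_s|^2$. Inserting these in \eqref{vertical} and summing over the segments, we bound $\int_0^h|X|^2dt$ as required. It remains to use $|u_t|\le|u_s|+\frac32|X|+b$.
\end{proof}

\begin{lm}\label{anchor}
Suppose that $\kappa>0$ and
\begin{equation}\label{thr}
(1-\delta)\,k_j\,\kappa>c_{j-1}-c_j,\qquad j=1,\dots,d.
\end{equation}
Then $\int_0^h\rho(u(s,t))^2dt\le C$ for all $s$.
\end{lm}

\begin{proof}
Choose $\kappa_1\in(0,\kappa)$ for which \eqref{thr} still holds. Summing over $j$, we get $(1-\delta)\kappa_1|I|>\Delta_I$ for every segment $I$. Choose a compact set $K_1\supset K_0$ with $|X|^2\ge\kappa_1$ off $K_1$.

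Suppose that $u(I)$ misses $K_1$. Then $N^2:=\int_I|X|^2\ge\kappa_1|I|$, and \eqref{vertical} gives
$$
N\,\|u_s\|_{L^2(I)}\ge(1-\delta)N^2-\Delta_I\ge cN^2
$$
with a constant $c>0$. Thus $\int_I|u_s|^2\ge\eta:=c^2\kappa_1$.

Given $s$, there is $s'\notin\{a_j\}$ with $|s-s'|\le E/\eta+1$ and $\int_0^h|u_s(s',t)|^2dt<\eta$. The image of each segment over $s'$ meets $K_1$, and it has bounded length by Lemma \ref{band}. Hence $\rho(u(s',t))\le C$ for all $t$. Horizontal lines at nonintegral heights miss the slits, so
$$
\|\rho\circ u(s,\cdot)\|_{L^2(0,h)}\le\|\rho\circ u(s',\cdot)\|_{L^2(0,h)}+\sqrt{E\,|s-s'|}\le C.\qedhere
$$
\end{proof}

\section{Interior estimate}\label{sec-interior}

In this section $W$ is an arbitrary holomorphic function, and all constants depend only on $r_0$ and $c_0$. We consider smooth maps $u:\overline{D_r}\to M$ which satisfy, for some $b\ge0$,
\begin{equation}\label{ineq}
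|u_s+Ju_t-X(u)|\le\tfrac12|X(u)|+b.
\end{equation}
Solutions of \eqref{eq} have this property. As before, $w=W\circ u$ and $e=|du|^2+|X(u)|^2+b^2$.

\begin{thm}\label{interior}
There are constants $C,\hbar,\mu>0$, depending only on $r_0$ and $c_0$, such that the following holds. Let $u$ satisfy \eqref{ineq} and put $\E=\int_{D_r}e$.
\begin{enumerate}
\item If $\E\le\hbar$, then $d(u(z),u(z'))\le C\sqrt{\E}\,(|z-z'|/r)^\mu$ for $z,z'\in D_{r/4}$.
\item In all cases, $\diam u(D_{r/2})\le C(1+\E)$.
\end{enumerate}
\end{thm}

For a centre $z_0$, put
$$
\lambda(\varrho)=\varrho\int_{\pat D_\varrho(z_0)}e=\varrho\,\frac{d}{d\varrho}\int_{D_\varrho(z_0)}e.
$$

\begin{lm}\label{annulus}
Let $\Omega=\{\varrho_1\le|z-z_0|\le\varrho_2\}\subset\overline{D_r}$, where $\varrho_1\ge0$. Suppose that concentric circles cut $\Omega$ into finitely many pieces whose images have diameter less than $r_0$. Then
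$$
\int_\Omega e\le C_1\big(\lambda(\varrho_1)+\lambda(\varrho_2)\big),\qquad C_1=4\pi c_0+24.
$$
\end{lm}

\begin{proof}
By \eqref{dW} and \eqref{ineq},
$$
\re(w_s+iw_t)=g(X,u_s+Ju_t)\ge\tfrac14|X|^2-b^2,\qquad |u_s+Ju_t|^2\le\tfrac92|X|^2+2b^2.
$$
We also have $|du|^2=|u_s+Ju_t|^2+2\om(u_s,u_t)$, and $d\im(w\,dz)=\re(w_s+iw_t)\,ds\wedge dt$. Together these give
\begin{equation}\label{pointwise}
e\,ds\wedge dt\le2u^*\om+22\,d\im(w\,dz)+25b^2\,ds\wedge dt.
\end{equation}
We integrate the three terms over $\Omega$.

Let $\gamma_\varrho$ be the restriction of $u$ to $\pat D_\varrho(z_0)$. Applying (I2) to each piece, we get $\int_\Omega u^*\om=\A(\gamma_{\varrho_2})-\A(\gamma_{\varrho_1})$. By (I1) and the Cauchy--Schwarz inequality, $|\A(\gamma_\varrho)|\le2\pi c_0\lambda(\varrho)$. For the second term we use Stokes' theorem and
$$
\Big|\int_{\pat D_\varrho(z_0)}w\,dz\Big|=\Big|\int_{\pat D_\varrho(z_0)}(z-z_0)\,dw\Big|\le\varrho\int_{\pat D_\varrho(z_0)}|X||du|\le\tfrac12\lambda(\varrho).
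$$
For the third term, $b^2|\Omega|\le\pi\varrho_2^2b^2\le\frac12\lambda(\varrho_2)$.
\end{proof}

We use Morrey's Dirichlet growth theorem \cite[Theorem 3.5.2]{Mo} in the following form. Let $f$ be Lipschitz on $D_R$ and let $0<\mu<1$. Suppose that $\int_{D_\varrho(z)}|df|^2\le\Lambda(\varrho/R)^{2\mu}$ for $z\in D_{R/2}$ and $\varrho\le R/2$. Then $|f(z)-f(z')|\le C_\mu\sqrt\Lambda\,(|z-z'|/R)^\mu$ on $D_{R/2}$.

\begin{proof}[Proof of Theorem \ref{interior}]
\emph{Step 1: discs with small image.} Suppose that $\overline{D_R}(z_0)\subset\overline{D_r}$ has image of diameter less than $r_0$. For $z\in D_{R/2}(z_0)$ and $\varrho\le R/2$, put $F(\varrho)=\int_{D_\varrho(z)}e$. Lemma \ref{annulus} with $\varrho_1=0$ gives $F\le C_1\varrho F'$. Hence $F(\varrho)\le(2\varrho/R)^{1/C_1}\E$. Put $\mu=1/(2C_1)$ and apply Morrey's theorem to the functions $d(u(\cdot),q)$, $q\in M$. We obtain
\begin{equation}\label{morrey}
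d(u(z),u(z'))\le C_2\sqrt\E\,(|z-z'|/R)^\mu,\qquad z,z'\in D_{R/2}(z_0).
\end{equation}

\emph{Step 2: small energy.} Choose $\hbar$ with $17C_2\sqrt\hbar<r_0$, and let $\E\le\hbar$. Write $r(z)=r-|z|$. Call $\theta\in(0,\frac12]$ \emph{admissible} if, for every $z\in D_r$, the image of $\overline{D}_{\theta r(z)}(z)$ has diameter less than $r_0$. Small values of $\theta$ are admissible, because $du$ is bounded on $\overline{D_r}$.

Suppose that $\theta\le\frac14$ is admissible. By \eqref{morrey},
$$
d(u(z'),u(z''))\le C_2\sqrt\hbar\qquad\text{whenever } |z'-z''|<\theta r(z')/2.
$$
On $\overline{D}_{2\theta r(z)}(z)$ we have $r(\cdot)\ge r(z)/2$. Any two points of this disc are joined inside it by $17$ steps of length less than $\theta r(z)/4$. So its image has diameter at most $17C_2\sqrt\hbar<r_0$, and $2\theta$ is admissible. Starting from a small power of $\frac12$, we conclude that $\frac12$ is admissible. Now \eqref{morrey} with $z_0=0$ and $R=r/2$ proves (1).

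\emph{Step 3: arbitrary energy.} Fix $z_0\in D_{r/2}$. For $j\ge0$ put
$$
\varrho_j=2^{-j-1}r,\qquad \Omega_j=\{\varrho_{j+1}\le|z-z_0|\le\varrho_j\},\qquad \E_j=\int_{\Omega_j}e.
$$
We claim that
\begin{equation}\label{l1}
\sum_{j\ge0}\sqrt{\E_j}\le C(1+\E).
\end{equation}
Call $j$ \emph{good} if $j\ge1$ and $\E_{j-1}+\E_j+\E_{j+1}\le\hbar'$, where $\hbar'\le\hbar$ is a small constant. Discs of radius $\varrho_{j+2}$ centred in $\Omega_j$ lie in $\Omega_{j-1}\cup\Omega_j\cup\Omega_{j+1}$. Applying (1) to a bounded number of them, we get $\diam u(\Omega_j)\le C\sqrt{\hbar'}$ for good $j$. We fix $\hbar'$ so that this is less than $r_0$. The number $N$ of indices which are not good is at most $1+3\E/\hbar'$.

Let $i,i+1,\dots,k$ be good, and let $G(\tau)$ be the integral of $e$ over the annulus
$$
\{\varrho_{k+1}\exp(\tau)\le|z-z_0|\le\varrho_i\exp(-\tau)\}.
$$
As long as this annulus is nonempty, Lemma \ref{annulus} says that $G\le-C_1G'$. Thus $G(\tau)\le G(0)\exp(-\tau/C_1)$, and so $\E_j\le2^{-\min(j-i,\,k-j)/C_1}G(0)$ for $i\le j\le k$. Summing the square roots gives
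$$
\sum_{j=i}^k\sqrt{\E_j}\le C\Big(\sum_{j=i}^k\E_j\Big)^{1/2}.
$$
The same inequality holds for $k=\infty$, by passing to the limit. There are at most $N$ maximal blocks of good indices, and $N$ other indices. The Cauchy--Schwarz inequality now gives $\sum_j\sqrt{\E_j}\le C\sqrt{N\E}$, which proves \eqref{l1}.

Let $f=d(u(\cdot),u(0))$, so that $|df|\le|du|$. Let $m$ be its mean over $D_r$ and $m_j$ its mean over $\Omega_j$. Poincar\'e's inequality gives
$$
|m-m_0|\le C\sqrt\E,\qquad |m_j-m_{j+1}|\le C\sqrt{\E_j+\E_{j+1}}.
$$
Since $m_j\to f(z_0)$, we get $|f(z_0)-m|\le C(1+\E)$ from \eqref{l1}. This holds for every $z_0\in D_{r/2}$, and $f(0)=0$. This proves (2).
\end{proof}

\begin{rem}
For \eqref{witten} on flat $\C^n$, the argument gives a monotonicity formula. In polar coordinates put $\nu=-iu_\theta/\varrho$ and $\xi=e^{-i\theta}X$, so that $u_\varrho=\nu+\xi$. The identity in \eqref{key} and Wirtinger's inequality read
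$$
\int_{D_\varrho}|X|^2=-\varrho\int_{\pat D_\varrho}g(\nu,\xi),\qquad \int_{D_\varrho}u^*\om\le\frac\varrho2\int_{\pat D_\varrho}|\nu|^2.
$$
Therefore $F(\varrho)=\int_{D_\varrho}(\frac12|du|^2+|X|^2)=\int_{D_\varrho}u^*\om+\frac32\int_{D_\varrho}|X|^2$ satisfies
$$
\varrho F'-\tfrac23F\ge\tfrac23\,\varrho\int_{\pat D_\varrho}\big|\nu+\tfrac32\xi\big|^2\ge0.
$$
So $\varrho^{-2/3}F(\varrho)$ is nondecreasing, and (1) holds with $\mu=\frac13$ for every entire $W$ and every energy.
\end{rem}

\section{Compactness}\label{sec-compact}

We return to the solutions of \eqref{eq} with $E(u)\le E$.

\subsection{Reduction to the boundary}

The next statement uses neither the Palais--Smale condition nor any bound on the growth of $W$.

\begin{prop}\label{maxprinciple}
For every $z_0\in S$ we have $d(u(z_0),u(\pat S))\le C$.
\end{prop}

\begin{proof}
Let $z_1$ be a point of $\pat S$ nearest to $z_0$, and let $r=|z_0-z_1|\le h/2$. We may assume $r>0$. Theorem \ref{interior} on $D_{r/2}(z_0)$ and Lemma \ref{band} give $\diam u(D_{r/4}(z_0))\le C(1+E_1)$.

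By Fubini's theorem and the Cauchy--Schwarz inequality, there is $\varrho\in(\frac34r,\frac54r)$ with
$$
\int_{S\cap\pat D_\varrho(z_1)}|du|\le C\sqrt{E_1}.
$$
This circle meets $D_{r/4}(z_0)$. It also passes through $z_1+\varrho$, which lies on $\pat S$ because all slits extend to the right. So an arc of it joins $D_{r/4}(z_0)$ to $\pat S$ inside $S$, and the image of this arc has length at most $C\sqrt{E_1}$.
\end{proof}

\subsection{Boundary estimate}

We have no uniform control of the geometry of a thimble near infinity, so we do not use an isoperimetric inequality at the boundary. Instead we prove a statement about two scalar functions on $D^+=\{|z|<1,\ \im z\ge0\}$.

We need Trudinger's inequality \cite{Tr}. Let $\Omega$ be a dilate of $D^+$ or of $D^+\setminus\frac12D^+$, and write $f_\Omega$ for the mean of $f$ over $\Omega$. There are absolute constants $\beta,C_0>0$ such that
\begin{equation}\label{trud}
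\int_\Omega|df|^2\le\eta\quad\Longrightarrow\quad\frac1{|\Omega|}\int_\Omega\exp\Big(\frac{\beta(f-f_\Omega)^2}{\eta}\Big)\le C_0.
\end{equation}

\begin{prop}\label{boundary}
Let $A\ge1$. Let $\rho:D^+\to[0,\infty)$ and $w:D^+\to\C$ be Lipschitz functions such that
\begin{enumerate}
\item[(a)] $\int_{D^+}(\rho+|d\rho|^2)\le A$;
\item[(b)] $|w|+|\bpat w|\le e^{A(1+\rho^2)}$ almost everywhere;
\item[(c)] on $(-1,1)$, the function $w$ is real and nonpositive, and $\rho\le A(1+|w|)$.
\end{enumerate}
Then $\rho(0)$ is bounded by a constant depending only on $A$.
\end{prop}

\begin{proof}
Put $H_j=2^{-j}D^+$. Fix $\eta\in(0,1)$ with $8A\eta\le\beta$. We also take $\eta$ so small that the following holds, by the scale invariant Poincar\'e and trace inequalities. If $\int_{D^+}|df|^2\le\eta$, then $|f-f_{H_j}|$ has mean at most $1$ over each of the sets $H_{j+1}$, $H_j\setminus H_{j+1}$ and $H_j\cap\R$.

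\smallskip
\emph{Claim.} For each $R\ge0$ there is $T=T(A,R)$ with the following property. Put
$$
R'=2(R+T+3),\qquad f=\min\{(\rho-R)_+,\,R'-R\}.
$$
If $\int_{D^+}|df|^2\le\eta$, then $\rho(0)\le R+T$.

\smallskip
The Claim implies the proposition. Indeed, define $R_0=0$ and $R_{i+1}=R_i'$. The sets $\{R_i<\rho<R_{i+1}\}$ are disjoint. By (a), the integral of $|d\rho|^2$ over one of them, with $i\le A/\eta$, is at most $\eta$. For this $i$ the Claim gives $\rho(0)\le R_{i+1}$.

To prove the Claim, let $T>A+2$ and suppose that $\rho(0)>R+T$. We will bound $T$ in terms of $A$ and $R$. The means $m_j=f_{H_j}$ satisfy $m_0\le A$, $|m_{j+1}-m_j|\le1$ and $m_j\to f(0)>T$. Let $N\ge1$ be the first index with $m_N\ge T$, and put $r=2^{-N}$. Then $m_j\le T+1$ for all $j\le N$.

Let $\chi:\R\to[0,1]$ equal $1$ on $(-\infty,R'-1]$, vanish on $[R',\infty)$, and be linear in between. Let $\psi$ be a fixed smooth cutoff with values in $[0,1]$, supported in $\{|z|<1\}$ and equal to $1$ on $H_1$. The function $v=\psi\,\chi(\rho)\,w$ is real and nonpositive on $\R$. Stokes' theorem gives
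$$
\int_\R\frac{v(s)}{s+ir}\,ds=2i\int_{D^+}\frac{\bpat v}{z+ir}.
$$
Taking imaginary parts, we obtain
\begin{equation}\label{poisson}
\int_\R|v(s)|\,\frac{r\,ds}{s^2+r^2}\le2\int_{D^+}\frac{|\bpat v|}{|z+ir|}.
\end{equation}

\emph{The left side of \eqref{poisson}.} We have $|f-m_N|\le2$ on a subset of $[-r,r]$ of measure at least $r$. On this subset $T-2\le\rho\le R'-1$. Hence $v=w$ there, and $|v|\ge(T-2)/A-1$ by (c). The left side is therefore at least $\frac12\big((T-2)/A-1\big)$.

\emph{The right side of \eqref{poisson}.} Put $Z=\{\rho>R'-1\}$. By (b),
\begin{equation}\label{twoterms}
|\bpat v|\le Ce^{A(1+\rho^2)}\mathbf 1_{\{\rho<R'\}}+e^{A(1+R'^2)}|df|\,\mathbf 1_Z.
\end{equation}
Where $\rho<R'$, we have $\rho\le R+A+|f-m_0|$. Thus $4A\rho^2\le8A(R+A)^2+\beta(f-m_0)^2/\eta$ there. By \eqref{trud}, the first term of \eqref{twoterms} has $L^4$ norm at most $C(A,R)$. Since $|z+ir|\ge|z|$ and $1/|z|\in L^{4/3}(D^+)$, its contribution to \eqref{poisson} is at most $C(A,R)$. This bound does not depend on $T$.

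For the second term, split $D^+$ into the sets $\Omega_j=H_j\setminus H_{j+1}$, $0\le j<N$, and $\Omega_N=H_N$. Put $\eta_j=\int_{\Omega_j}|df|^2$, so that $\sum\eta_j\le\eta$. On $\Omega_j$ we have $|z+ir|^{-2}\le C/|\Omega_j|$. Moreover $f_{\Omega_j}\le T+2$, so on $Z\cap\Omega_j$
$$
f-f_{\Omega_j}\ge R'-1-R-(T+2)=R'/2.
$$
By \eqref{trud} and Chebyshev's inequality,
$$
\frac{|Z\cap\Omega_j|}{|\Omega_j|}\le C_0\exp\Big(-\frac{\beta R'^2}{4\eta_j}\Big)\le C_0\,\frac{\eta_j}{\eta}\exp\Big(-\frac{\beta R'^2}{4\eta}\Big).
$$
The last step holds because $xe^{-x}$ decreases for $x\ge1$, and $\beta R'^2/(4\eta)\ge2AR'^2\ge1$. If $\eta_j=0$, then $Z\cap\Omega_j$ is empty and the bound is trivial. Summing over $j$, we get
$$
\int_Z|z+ir|^{-2}\le Ce^{-2AR'^2}.
$$
By the Cauchy--Schwarz inequality, the second term of \eqref{twoterms} contributes at most $Ce^A$.

So \eqref{poisson} gives $T\le C(A,R)$. Any larger $T$ has the property stated in the Claim.
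\end{proof}

\subsection{$C^0$ and $C^1$ estimates}

\begin{thm}\label{main}
Let $(M,g,W)$ be a regular Palais--Smale LG system of Gaussian growth, and assume \eqref{pert} and \eqref{thr}. Let $E\ge0$.
\begin{enumerate}
\item There is a compact subset of $M$ which contains the image of every solution of \eqref{eq} with $E(u)\le E$, for all values of the moduli.
\item Suppose also that $\om$ vanishes on $\pi_2(M)$. Suppose that $Y$ and its derivatives are bounded over each compact subset of $M$, uniformly in $z$ and in the moduli. Then each derivative of these solutions is uniformly bounded.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Proposition \ref{maxprinciple} and completeness, it suffices to bound $\rho(u(z_0))$ for $z_0\in\pat S$. Let $z_0\in C_j$ and $L_j=L_p$. We choose a conformal chart $\Theta:D^+\to S$ with $\Theta(0)=z_0$ and $\Theta((-1,1))\subset C_j$, as follows. If $C_j$ is a slit and $z_0=z_j+\zeta_0^2$ with $\zeta_0\in(-\frac14,\frac14)$, put
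$$
\Theta(\zeta)=z_j+(\zeta_0+\zeta/4)^2.
$$
Here the sign of $\zeta_0$ records the bank. Otherwise put $\Theta(\zeta)=z_0\pm\zeta/32$, according to the side on which $S$ lies. The slits are at distinct integral heights, so $\Theta$ is an embedding in both cases. It satisfies $|\Theta'|\le1$ everywhere, and $|\Theta'|\ge\frac1{32}$ on $U=D^+\cap\{\im\zeta\ge\frac12\}$.

We apply Proposition \ref{boundary} to $\tilde\rho=\rho\circ u\circ\Theta$ and $\tilde w=w\circ\Theta-W(p)$. Lemma \ref{band} and conformal invariance give $\int|d\tilde\rho|^2\le E_1$. Lemma \ref{anchor} bounds $\int_U\tilde\rho^2$. By Poincar\'e's inequality, (a) holds with a uniform constant.

Integrating $dW$ along a minimizing geodesic from $q_0$, we get $|W|\le C+\rho\,e^{A(1+\rho^2)}$. By \eqref{dW} and \eqref{ineq}, we have $|\bpat\tilde w|\le|X|(|X|+b)$. These give (b), with a larger uniform constant. Finally, (c) is Lemma \ref{thimble}. Hence $\rho(u(z_0))=\tilde\rho(0)\le C$.

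(2) By (1), the solutions lie in a compact set, on which $X$ and $Y$ are bounded. By Lemma \ref{band}, their local Dirichlet energies are bounded. The thimbles are properly embedded. So the usual rescaling argument applies \cite[Chapter 4]{MS}. If $|du|$ were unbounded, it would give a nonconstant holomorphic plane, or a half plane with boundary on some $L_j$, of finite energy and with relatively compact image. After removal of the singularity, this is a sphere or a disc of positive symplectic area. Since $L_j$ is a contractible Lagrangian, a disc can be capped inside $L_j$ to a sphere of the same area. This contradicts the assumption on $\om$. The higher derivatives are bounded by elliptic regularity \cite[Appendix B]{MS}.
\end{proof}

\begin{rem}
By Proposition \ref{maxprinciple}, the solutions stay within a bounded distance of the thimbles. In place of Gaussian growth, it is therefore enough to have a bound $|W|+|X|\le e^{A(1+\rho^2)}$ on each such neighbourhood of the thimbles.
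\end{rem}

\subsection{Sharpness of the threshold}

\begin{prop}\label{sharp}
Let $W=i(x^3/3-x)$ on $M=\C$. Let $L_0,L_1$ be the thimbles of the critical points $-1,1$, so that $\Delta=c_0-c_1=\frac43$. Let $k$ be a positive integer and $0<\kappa\le\Delta/k$. Then there is a complete exact K\"ahler metric of bounded geometry for which $X$ is bounded, $\liminf_{x\to\infty}|X|^2=\kappa$, and the chords of speed $k$ from $L_0$ to $L_1$ lie in no compact set.
\end{prop}

Chords have energy zero. So Theorem \ref{main}(1), with $Y=0$ and $\delta=0$, can fail for every positive $\kappa$ excluded by \eqref{thr}.

\begin{proof}
Choose a smooth periodic function $F$ on $\R$ which has minimum $\kappa$ and takes the value $\Delta/k$. Over $\{|w|>1\}$, the map $W$ is a threefold covering. Take a conformal metric which equals $|dW|^2/F(\re W)$ on $\{|W|>1\}$. It is complete and has bounded geometry, and its K\"ahler form is exact because $H^2(\C)=0$. On $\{|W|>1\}$ we have $|X|^2=F(\re W)$.

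The half plane $\{\re w<-2\}$ is covered by three sheets. Each sheet contains exactly one trajectory of $X$ with a given value of $\im W$. Hence the two ends of a thimble lie in different sheets, and some sheet contains an end of $L_0$ and an end of $L_1$. The chord equation is $\dot l=-\nabla\im W$. In this sheet, every segment $\{\re W=\xi,\ c_1\le\im W\le c_0\}$ with $F(\xi)=\Delta/k$ is traversed in time $k$. So it is a chord of speed $k$, and we may let $\xi\to-\infty$.
\end{proof}

\section{Potential functions of arbitrary growth}\label{sec-growth}

\subsection{Witten equation on the plane}

Let $\alpha:\R\to\C$ be smooth and locally constant outside a compact set, with $\re\alpha>0$. Let $Y(t,x)$ be a bounded time-dependent vector field which vanishes for large $|t|$. For critical points $p_\pm$, consider maps $u:\R^2\to M$ with
\begin{equation}\label{eqplane}
u_s+Ju_t=\alpha(t)X(u)+Y(t,u),\qquad \lim_{t\to\pm\infty}u(s,t)=p_\pm\ \text{ for every } s.
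\end{equation}
Up to conventions and a constant rotation of $W$, equations of this form define the Floer differential in \cite{Ha,Wa}.

\begin{thm}\label{plane}
Let $(M,g,W)$ be any Palais--Smale LG system. For each $E$, all solutions of \eqref{eqplane} with $\int_{\R^2}|u_s|^2\le E$ lie in one compact set.
\end{thm}

\begin{proof}
As in \eqref{vertical}, we have
$$
\int_{-T}^T\re\alpha\,|X|^2dt=\int_{-T}^Tg(X,u_s-Y)\,dt+\im w(s,-T)-\im w(s,T).
$$
The function $\re\alpha$ has a positive lower bound. Absorbing $|X|^2$ and letting $T\to\infty$, we get $\int_\R|X|^2dt\le C(1+\int_\R|u_s|^2dt)$. By the equation, the integral of $|du|^2+|X|^2$ over any vertical band of width $3$ is then bounded by a constant $E_1$.

Choose a compact set $K$ and $\kappa_0>0$ with $|X|^2\ge\kappa_0$ off $K$. Every rectangle $Q$ of width $1$ and height $E_1/\kappa_0+1$ contains a point which is mapped into $K$. It remains to bound $\diam u(Q)$.

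Choose $r\in(0,1]$ such that $|\alpha(t)-\alpha(t')|\le\frac12|\alpha(t')|$ whenever $|t-t'|\le r$. Note that $\alpha(t')X=\nabla\re(\overline{\alpha(t')}\,W)$. So on the disc of radius $r$ centred at $(s',t')$, the map $u$ satisfies \eqref{ineq} for the potential $\overline{\alpha(t')}\,W$, with $b=\sup|Y|$. By Theorem \ref{interior}, the image of the concentric disc of radius $r/2$ has bounded diameter. A bounded number of such discs cover $Q$.
\end{proof}

\subsection{Deformation of the K\"ahler form}

For $\epsilon>0$ put
$$
g_\epsilon=g+\epsilon|dW|^2,\qquad \om_\epsilon=\om+\tfrac{i\epsilon}2\pat\bpat|W|^2.
$$
These K\"ahler forms are cohomologous to $\om$, and they converge to $\om$ in $C^\infty_{\mathrm{loc}}$ as $\epsilon\to0$. The metric $g_\epsilon$ need not have bounded curvature. This is why we work with Definition \ref{iso}.

\begin{thm}\label{deform}
Let $(M,g,W)$ be any regular Palais--Smale LG system. Then $(M,g_\epsilon,W)$ is a regular Palais--Smale LG system of Gaussian growth. It has the same thimbles, and its Palais--Smale constant is $\kappa_\epsilon=(\epsilon+1/\kappa)^{-1}$. In particular, if \eqref{thr} holds for $g$, then Theorem \ref{main} applies to $g_\epsilon$ for all small $\epsilon>0$.
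\end{thm}

\begin{proof}
Since $g_\epsilon\ge g$, the metric $g_\epsilon$ is complete. Let $\A_\epsilon(\gamma)$ be $\A(\gamma)$ plus $\epsilon$ times the signed area enclosed by the plane loop $W\circ\gamma$. Then (I2) holds for $\om_\epsilon$ with the same $r_0$. The planar isoperimetric inequality gives (I1) with constant $c_0+1$.

By \eqref{dW}, $g_\epsilon(X,\cdot)=(1+\epsilon|X|^2)\,g(X,\cdot)$. So the $g_\epsilon$-gradient of $\re W$ satisfies
$$
X_\epsilon=\frac{X}{1+\epsilon|X|^2},\qquad |X_\epsilon|^2_{g_\epsilon}=\frac{|X|^2}{1+\epsilon|X|^2}\le\frac1\epsilon.
$$
The trajectories are only reparametrized, so the thimbles do not change. The second formula gives the growth bound and the value of $\kappa_\epsilon$. Finally, $\kappa_\epsilon\to\kappa$ as $\epsilon\to0$.
\end{proof}

\section{Fukaya category of Palais--Smale models}\label{sec-fukaya}

Let $(M,g,W)$ be a regular Palais--Smale LG system. Choose a positive integer $k_0$ with
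$$
(1-\delta)\,k_0\,\kappa>\max_{p,q}|\im W(p)-\im W(q)|,
$$
where $p,q$ run over the critical points. If $\kappa=\infty$, then $k_0=1$ is allowed. The speeds $k\ge k_0$ are closed under addition, as the composition maps require. If the growth is not Gaussian, replace $g$ by $g_\epsilon$, with $\epsilon$ so small that this inequality persists.

\begin{crl}
Assume that $\om$ is exact. Let the perturbations satisfy \eqref{pert}, the assumptions made for the energy bound from \eqref{energyid}, and those of Theorem \ref{main}(2). Consider only speeds $k\ge k_0$. Then the chords of each speed lie in a compact set, so they are finite in number if they are nondegenerate. The solutions with given asymptotic chords satisfy uniform $C^m$ bounds for every $m$, independently of the moduli.
\end{crl}

\begin{proof}
Chords have energy zero, and \eqref{energyid} bounds the energy of the solutions with given asymptotic chords. Apply Theorem \ref{main}.
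\end{proof}

Together with Lemma \ref{thimble}, these are the bounds for which \cite{FJY} uses the tame condition. The Fredholm theory, transversality and $A_\infty$ relations of \cite[Sections 8 and 9]{FJY} concern solutions already confined to a compact set, and we do not redo them here. Without exactness, Theorem \ref{main}(1) still confines the solutions in each homotopy class. The treatment of bubbling is then a separate problem.

\begin{rem}\label{open}
The best possible form of Theorem \ref{main} would have no growth condition, for the original metric $g$. We have neither proved nor disproved it. By Proposition \ref{maxprinciple} and Lemma \ref{thimble}, it can fail only if $\re W\circ u$ is unbounded below along the boundary. Our argument cannot be pushed further, because the exponent $2$ in Proposition \ref{boundary} is optimal. Indeed, for $0<\gamma<\frac12$ and small $\varrho>0$, the functions
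$$
\rho=\big(1-\log\max\{|z|,\varrho\}\big)^\gamma,\qquad w=-\rho
$$
satisfy (a) and (c) uniformly in $\varrho$. They satisfy (b) with $\rho^{1/\gamma}$ in place of $\rho^2$, while $\rho(0)\to\infty$ as $\varrho\to0$.
\end{rem}

\begin{thebibliography}{GMW}

\bibitem[Br]{Br} S. A. Broughton, \emph{Milnor numbers and the topology of polynomial hypersurfaces}, Invent. Math. 92 (1988), 217--241.

\bibitem[FJR]{FJR} H. Fan, T. Jarvis and Y. Ruan, \emph{The Witten equation and its virtual fundamental cycle}, arXiv:0712.4025.

\bibitem[FJY]{FJY} H. Fan, W. Jiang and D. Yang, \emph{Fukaya category of Landau-Ginzburg model}, arXiv:1812.11748.

\bibitem[FW]{FW} H. Fan and J. Wang, \emph{Cohomological Milnor fibrations of Landau--Ginzburg models}, arXiv:2610.25825.

\bibitem[GMW]{GMW} D. Gaiotto, G. Moore and E. Witten, \emph{Algebra of the infrared: string field theoretic structures in massive $\mathcal N=(2,2)$ field theory in two dimensions}, arXiv:1506.04087.

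\bibitem[Gr]{Gr} Y. Groman, \emph{Floer theory and reduced cohomology on open manifolds}, arXiv:1510.04265.

\bibitem[Ha]{Ha} A. Haydys, \emph{Fukaya--Seidel category and gauge theory}, J. Symplectic Geom. 13 (2015), 151--207.

\bibitem[KKS]{KKS} M. Kapranov, M. Kontsevich and Y. Soibelman, \emph{Algebra of the infrared and secondary polytopes}, arXiv:1408.2673.

\bibitem[MS]{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, Amer. Math. Soc. Colloq. Publ. 52, 2004.

\bibitem[Mo]{Mo} C. B. Morrey, \emph{Multiple integrals in the calculus of variations}, Springer, 1966.

\bibitem[Tr]{Tr} N. S. Trudinger, \emph{On imbeddings into Orlicz spaces and some applications}, J. Math. Mech. 17 (1967), 473--483.

\bibitem[Wa]{Wa} D. Wang, \emph{The complex gradient flow equation and Seidel's spectral sequence}, arXiv:2209.02810.

\end{thebibliography}

\end{document}
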